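# Gravitational quasinormal modes and instability of asymptotically locally flat rotating black holes in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Purely quadratic New Massive Gravity has rotating, asymptotically locally flat black holes, on which the spectrum of a scalar probe is known exactly. We solve the full linearized gravitational equations on these backgrounds. They reduce to two coupled wave equations, from which the metric is reconstructed. The spectral determinant of this system is a product of Gamma functions, and it gives three towers of quasinormal frequencies in closed form. We also find all the exponentially growing modes. Every black hole in the family has one for each angular number, with growth rate equal to the surface gravity. Further growing modes exist if and only if the exterior contains closed timelike curves. The universal mode is excited by smooth data that vanish near infinity, and it extends to an exact solution that develops a naked singularity.

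## I. Introduction

Vacuum General Relativity in three dimensions has no gravitons, and its black holes need a negative cosmological constant [1]. New Massive Gravity (NMG) [2] removes both restrictions. Its purely quadratic limit is ghost free around flat space [3] and has asymptotically locally flat black holes that carry mass, angular momentum and a gravitational hair [4,5]. Barnich, Troessaert, Tempo and Troncoso [5] deformed the static ones into non-circular "black flowers" and found radiating solutions that settle down to them (see also [6]). These spacetimes are all conformally flat.

Anabalón, Fierro, Figueroa and Oliva [7] obtained the frequencies of a massless scalar on the rotating black hole in closed form and found them to be damped. They suggested that a curvature variable might obey second order equations, as in the Teukolsky formalism, and so give access to the stability of the black hole itself. To our knowledge this problem has remained open. For the AdS members of the family, spectra have been computed for scalar and Dirac probes [8–10]. Metric fluctuations in NMG have been studied on the BTZ black hole [11] and, for the zero modes generated by large diffeomorphisms, in the throat of the near-extremal hairy black hole [12].

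Here we solve the gravitational problem for arbitrary mass, angular momentum and hair. The appropriate variable is the linearized Cotton tensor, and its spectrum is given by the zeros of the determinant (34) below. In the absence of closed timelike curves these modes are all damped, like those of the probe. The black hole is nevertheless unstable. A mode with vanishing Cotton tensor grows as $e^{2\pi Tt}$, where $T$ is the temperature. Its local geometry is the time reverse of the radiating solutions of [5]. We show that it is regular on the future horizon, decays at infinity, and dominates the late-time evolution of suitable localized data.

Section II presents the theory and the background. Section III derives the master equations and reconstructs the metric. Section IV solves these equations and gives the quasinormal spectrum. Section V is devoted to the instability, and Section VI contains our conclusions.

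## II. Purely quadratic NMG and the geometry of its black hole

We consider the action

$$I=\frac1{16\pi G}\int d^3x\sqrt{-g}\left(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\right).\tag{1}$$

Let $S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$ be the Schouten tensor, with trace $S$ and $|S|^2=S_{\mu\nu}S^{\mu\nu}$. The field equations [2,3] read

$$\Box S_{\mu\nu}-\nabla_\mu\nabla_\nu S-4S_{\mu\sigma}S^\sigma{}_\nu+SS_{\mu\nu}+\tfrac12g_{\mu\nu}\left(3|S|^2-S^2\right)=0 .$$

The Cotton tensor $C_{\sigma\mu\nu}=\nabla_\sigma S_{\mu\nu}-\nabla_\mu S_{\sigma\nu}$ has divergence $\Box S_{\mu\nu}-\nabla_\mu\nabla_\nu S-3S_{\mu\sigma}S^\sigma{}_\nu+g_{\mu\nu}|S|^2$, so these equations are equivalent to

$$\nabla^\sigma C_{\sigma\mu\nu}=S_{\mu\sigma}S^\sigma{}_\nu-SS_{\mu\nu}+\tfrac12g_{\mu\nu}\left(S^2-|S|^2\right).\tag{2}$$

The right-hand side is the adjugate of the matrix $S^\mu{}_\nu$, and it vanishes when this matrix has rank one.

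The rotating black hole is

$$ds^2=-(br-\mu)\left(dt^2+a\,dt\,d\phi\right)+\frac{dr^2}{br-\mu}+(r^2+r_0^2)d\phi^2,\qquad r_0^2=\frac{a^4b^2+16a^2\mu}{64},\tag{3}$$

with $M=b^2/32G$, $J=Ma$ and $T=b/4\pi$ [5]. We introduce

$$\tau=t+\frac a2\phi,\qquad \rho=r+\frac{a^2b}8,\qquad\bar\mu=\mu+\frac{a^2b^2}8,\qquad\lambda=\frac{ab}{2\sqrt{\bar\mu}} .\tag{4}$$

The metric becomes $-(b\rho-\bar\mu)d\tau^2+d\rho^2/(b\rho-\bar\mu)+\rho^2d\phi^2$, and the rotation survives only in the identification $(\tau,\phi)\sim(\tau+\pi a,\phi+2\pi)$. The singularity at $\rho=0$ lies behind a horizon when $b>0$ and $\bar\mu>0$, which we assume throughout.

Note that $r_0^2=a^2\bar\mu(4-\lambda^2)/16$. For $|\lambda|<2$, a range that includes all $\mu\ge0$, one has $r^2+r_0^2>0$ on and outside the horizon, and $t$ is a time function in the exterior. At $|\lambda|=2$ the circles $r=0$ become null. For $|\lambda|>2$ they are closed timelike curves lying outside the horizon.

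Equation (2) is invariant under constant rescalings of the metric, so we set $b=2$ and restore $T$ in the frequencies. With $\rho_h=\bar\mu/2$, $u=\sqrt{\rho-\rho_h}\,e^{-\tau}$ and $v=\sqrt{\rho-\rho_h}\,e^{\tau}$, we obtain the Kruskal form

$$ds^2=2\,du\,dv+\rho^2d\phi^2,\qquad\rho=\rho_h+uv .\tag{5}$$

The exterior is $u,v>0$, and the future horizon is $u=0$, $v>0$. The surfaces of constant $\phi$ are flat planes, with metric $\eta_{ij}$ and indices $i,j\in\{u,v\}$. We work on the covering space, where $\phi$ is unwrapped, and impose the identification on the solutions.

Subscripts $u,v,i,j$ on scalars denote derivatives. A prime denotes $\partial_\phi$ at fixed $u,v$, and a dot denotes $\partial_t=\partial_\tau=v\partial_v-u\partial_u$. The frame $(\partial_u,\partial_v,e_3=\rho^{-1}\partial_\phi)$ is parallel along the planes, and

$$\nabla_3\partial_i=\frac{\rho_i}\rho e_3,\qquad\nabla_3e_3=-\frac{\rho^i}\rho\partial_i,\qquad S_{33}=-\frac1\rho,\qquad S_{ij}=S_{i3}=0 .\tag{6}$$

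## III. Gravitons on the rotating black hole

### A. Master equations

Let $h_{\mu\nu}$ be a metric perturbation and let $X_{ij}=\delta S_{ij}$. From now on $C_{\sigma\mu\nu}$ is the linearized Cotton tensor, which is gauge invariant because it vanishes on the background. Writing $E_{\mu\nu}=\nabla^\sigma C_{\sigma\mu\nu}$, the linearization of (2) is

$$E_{3\nu}=E_{i3}=0,\qquad\rho E_{uu}=X_{uu},\qquad\rho E_{vv}=X_{vv},\qquad\rho E_{uv}=\rho E_{vu}=-X_{uv}.\tag{7}$$

The dual of the Cotton tensor is symmetric and traceless. Its components are $C_{3\nu}=C_{uv\nu}$, $C_{u\nu}=C_{3u\nu}$ and $C_{v\nu}=-C_{3v\nu}$, so that

$$E_{3\nu}=\partial_uC_{v\nu}-\partial_vC_{u\nu},\qquad E_{u\nu}=\nabla_3C_{u\nu}-\nabla_uC_{3\nu},\qquad E_{v\nu}=\nabla_vC_{3\nu}-\nabla_3C_{v\nu}.\tag{8}$$

By the Poincaré lemma on each plane, the general solution of $E_{3\nu}=0$ is given by two scalars $W$ and $\chi$:

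$$C_{ij}=W_{ij},\qquad C_{i3}=\chi_i,\qquad C_{33}=-2W_{uv}.\tag{9}$$

Define $P=\rho\chi-W'$. From (6) and $\rho_{ij}=\eta_{ij}$ one finds

$$\begin{aligned}\rho\left(\nabla_3C_{ij}-\nabla_iC_{3j}\right)&=\eta_{ij}\chi-P_{ij},\\ \rho\left(\nabla_3C_{i3}-\nabla_iC_{33}\right)&=\partial_i\left(2\rho W_{uv}+uW_u+vW_v-W+\chi'\right).\end{aligned}\tag{10}$$

The equations $E_{i3}=0$ say that the last bracket depends only on $\phi$. We set it to zero by adding a function of $\phi$ to $W$. The rest of (7) then gives $P_{uv}=\chi$ and

$$X_{uu}=-P_{uu},\qquad X_{vv}=P_{vv},\qquad X_{uv}=0 .\tag{11}$$

We have arrived at the master equations

$$\boxed{\;P_{uv}=\frac{P+W'}\rho,\qquad(\rho W_u)_v+(\rho W_v)_u-W+\frac{(P+W')'}{\rho}=0 .\;}\tag{12}$$

### B. Reconstruction of the metric

We now show that every solution of (12) comes from a solution of (7). Consider

$$h=2N_i\,dx^id\phi+2\rho\,\ell\,d\phi^2 .\tag{13}$$

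The planes remain flat, with lapse $\rho+\ell$, shift $N_i$ and extrinsic curvature $K_{ij}=-\rho^{-1}\partial_{(i}N_{j)}$. Let $e_3$ be their perturbed unit normal, and put $Y_i=S_{i3}$ and $(\rho+\ell)S_{33}=-1+\Sigma$. To first order, the Gauss, Codazzi and Ricci equations are

$$X_{uv}=0,\qquad Y_i=\partial^jK_{ij}-\partial_iK^j{}_j,\qquad\rho X_{ij}+\eta_{ij}\Sigma=-K'_{ij}-\ell_{ij}.\tag{14}$$

The Cotton tensor is determined by

$$\begin{gathered}C_{uvi}=\partial_uX_{vi}-\partial_vX_{ui},\qquad C_{uv3}=\partial_uY_v-\partial_vY_u,\\ \rho\,C_{3ij}=X'_{ij}-\rho_iY_j-\rho_jY_i-\rho\,\partial_iY_j+K_{ij}.\end{gathered}\tag{15}$$

Given a solution of (12), define the covector $Z_i=2\rho W_i+P_i'$. It satisfies $\partial_uZ_v=W+\dot W$ and $\partial_vZ_u=W-\dot W$. These identities and the first of (12) imply that the following one-forms on the planes are closed, so they define potentials $F_\pm$ and $\ell$:

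$$\begin{gathered}dF_+=2u\,(Z_u\,du+W\,d\rho),\qquad dF_-=2v\,(Z_v\,dv+W\,d\rho),\\ d\ell=(Z_v'-\rho P_v+uP)\,dv-(Z_u'-\rho P_u+vP)\,du .\end{gathered}\tag{16}$$

We take

$$N_v=\rho Z_v-u(2\rho W+P')+F_+,\qquad N_u=-\rho Z_u+v(2\rho W+P')-F_- .\tag{17}$$

Differentiating and using (14), one obtains (11) together with

$$K_{uu}=\partial_uZ_u,\quad K_{vv}=-\partial_vZ_v,\quad K_{uv}=-\dot W,\quad Y_u=W_u,\quad Y_v=-W_v,\quad\Sigma=\dot P .\tag{18}$$

Substitution in (15) returns (9). By (8), (10) and (11), all the equations (7) hold.

For modes no integration is needed. We say that a tensor has weight $w$ if it is an eigentensor of $\mathcal L_{\partial_t}$ with eigenvalue $w$. A closed one-form $\vartheta$ of weight $w$ obeys Cartan's identity

$$w\,\vartheta=d\left(v\vartheta_v-u\vartheta_u\right).\tag{19}$$

If $h$ has weight $w$, the potentials $\chi,W_i,W,F_\pm,\ell$ have weights $w$ or $w\pm1$. For $w\ne0,\pm1$ they are therefore given uniquely, and locally, by (19).

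### C. Conformally flat perturbations

It remains to find the solutions with $C_{\mu\nu}=0$. For them (7) gives $X_{ij}=0$. By the Gauss equation the perturbed planes are flat, so $h$ can be brought to the form (13). The second of (15) shows that $Y_i$ is a gradient. We remove it with a gauge vector $\epsilon\,\partial_\phi$, which preserves (13) and shifts $Y_i$ by $-\epsilon_i$.

Then (15) gives $K_{ij}=0$, and (14) gives $\ell_{uu}=\ell_{vv}=0$. Hence $N^i$ is a Killing vector of each plane and $\ell$ is a combination of $1,u,v,\rho$, with coefficients depending on $\phi$. Gauge vectors along $\partial_u,\partial_v,\partial_\tau,\partial_\phi$, with coefficients depending on $\phi$, reduce this to

$$h=2F(\phi)\,dv\,d\phi+2\tilde F(\phi)\,du\,d\phi+2\rho\,c(\phi)\,d\phi^2 .\tag{20}$$

The last two terms are locally the radiating and static flowers of [5].

The vector $S^{\mu\nu}\nabla_\nu S$ vanishes on the background, so its perturbation is gauge invariant. For a metric of the form (13),

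$$\mathcal I:=\rho^4S_3{}^\nu\nabla_\nu S=vN_v+uN_u-\ell'-\rho\Sigma'+\rho^2(uY_u+vY_v).\tag{21}$$

For (20) this equals $vF+u\tilde F-c'$. If the original perturbation is a mode $\propto e^{-i\omega t+in\phi}$ of weight $w\neq0$, it follows that $F=0$ unless $w=1$, and $\tilde F=0$ unless $w=-1$.

Once these two terms are subtracted, the mode is pure gauge, because $w^{-1}\mathcal L_{\partial_t}$ leaves it unchanged and annihilates the last term of (20). The only Killing vectors are combinations of $\partial_t$ and $\partial_\phi$, which have weight zero. The generator can therefore be chosen of weight $w$ in exactly one way, and it is then single valued.

Thus the only conformally flat modes with $\omega\ne0$ have $\omega=\pm2\pi iT$. The growing one is

$$h^{(n)}=2e^{(in-a/2)\phi}\,dv\,d\phi,\qquad\omega=2\pi iT,\qquad n\in\mathbb Z .\tag{22}$$

## IV. Gravitational quasinormal modes

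### A. Radial equations and boundary conditions

Let $z=(br-\mu)/\bar\mu$ and $\theta=z\,d/dz$, and separate variables as $(P,W)=e^{-i\omega t+in\phi}\left(\sqrt{\bar\mu}\,Q(z),W(z)\right)$. We define

$$\begin{gathered}s=-\frac{i\omega}b,\qquad q=\frac{i(2n+a\omega)}{2\sqrt{\bar\mu}}=\frac{in}{\sqrt{\bar\mu}}-\lambda s,\\ \alpha^2=s^2+1,\qquad\beta^2=s^2+\tfrac34,\qquad A=\alpha+\beta+\tfrac12,\qquad B=\alpha-\beta+\tfrac12 .\end{gathered}\tag{23}$$

The mode has weight $2s$, and the prime acts on it as $\sqrt{\bar\mu}\,q$. Equations (12) become

$$\begin{aligned}z^{-1}(\theta^2-s^2)Q+(\theta^2-\alpha^2)Q&=qW,\\ (\theta^2-s^2)(W+qQ)+z\left[(\theta+\tfrac12)^2-\beta^2\right]W&=0 .\end{aligned}\tag{24}$$

By Section III, for $s\ne0,\pm\frac12$ the solutions of (24) are in one-to-one correspondence with the metric modes modulo gauge.

The variable $y=\ln z$ is $b$ times the tortoise coordinate of the locally static metric. With $\psi=(Q,\sqrt{1+z}\,W)$ and $x=z/(1+z)$, the system takes the Schrödinger form

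$$\partial_y^2\psi=(s^2+\mathbb V)\psi,\qquad\mathbb V=\begin{pmatrix}x&qx\sqrt{1-x}\\-qx\sqrt{1-x}&\;x-\frac14x^2-q^2x(1-x)\end{pmatrix}.\tag{25}$$

At the horizon the solutions behave as $z^{\pm s}$ times constant vectors. Those with $z^s$ are ingoing, since they equal $v^{2s}$ times a power series in $uv$. At infinity $\mathbb V$ tends exponentially in $y$ to $\mathrm{diag}(1,\frac34)$, so there are two massive channels, with thresholds $\omega^2=b^2$ and $\omega^2=3b^2/4$. We select the Frobenius solutions

$$\begin{aligned}\Psi_1&=(Q,W)=z^{-\alpha}\left[(1,0)+O(1/z)\right],\\ \Psi_2&=(Q,W)=z^{-\beta-1/2}\left[\left(\tfrac q{A(1-B)},1\right)+O(1/z)\right].\end{aligned}\tag{26}$$

We take $\alpha=s\sqrt{1+s^{-2}}$ and $\beta=s\sqrt{1+\frac34s^{-2}}$, whose real parts have the sign of $\operatorname{Re}s$. The solutions (26) then decay for $\operatorname{Im}\omega>0$ and are outgoing for real $\omega$ above the thresholds. The analogue of the condition of [7], which requires decay also for $\operatorname{Im}\omega<0$, is instead $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$. Our solution covers both choices.

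Let $D$ be the determinant of the $2\times2$ matrix formed by the coefficients of $z^{-s}$ in $\Psi_1$ and $\Psi_2$ at the horizon. A quasinormal mode exists precisely when $D=0$.

The recursions for (26) divide only by $k(k+2\alpha)$, $k(k+2\beta)$, $A+k-1$, $B+k-1$ and $k-B$, with $k=1,2,\dots$ Since $\alpha^2-\beta^2=\frac14$, an integer $B$ would require $\alpha$ and $\beta$ to be real with $\alpha\beta\le0$, which does not occur. For $\operatorname{Re}s\ne0$, the function $D$ is therefore analytic unless one of $2s$, $1+2\alpha$, $1+2\beta$, $A$ is a non-positive integer. We call those frequencies exceptional and leave them aside, because the Frobenius series that define the boundary conditions degenerate there. They form a discrete subset of the negative imaginary $\omega$ axis, so they play no role in stability.

### B. Exact solution

We first take $s>0$ real and $q$ arbitrary. Then $s<\alpha<\beta+\frac12$. We look for solutions of Mellin–Barnes form,

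$$(Q,W)=\frac1{2\pi i}\int_{\operatorname{Re}\nu=\nu_0}d\nu\;z^{-\nu}\,\Gamma(\nu+s)\Gamma(\nu-s)\left(\mathsf f(\nu),\,\mathsf g(\nu-\tfrac12)\right),\qquad s<\nu_0<\alpha .\tag{27}$$

With $L_\alpha\mathsf f(\nu)=\mathsf f(\nu-1)+(\nu^2-\alpha^2)\mathsf f(\nu)$, equations (24) turn into the symmetric pair

$$L_\alpha\mathsf f(\nu)=q\,\mathsf g(\nu-\tfrac12),\qquad L_\beta\mathsf g(\nu)=-q\,\mathsf f(\nu-\tfrac12).\tag{28}$$

This recurrence is of the type obeyed by the continuous dual Hahn polynomials [13], which suggests the functions

$$\begin{aligned}U(\nu)&=\frac{\Gamma(\alpha-\nu)}{\Gamma(\alpha+1+\nu)}\;{}_3F_2\left(\alpha-\nu,\,q,\,-q;\,A,\,B;\,1\right),\\ V(\nu)&=\frac{\Gamma(\alpha+\frac12-\nu)}{AB\,\Gamma(\alpha+\frac12+\nu)}\;{}_3F_2\left(\alpha+\tfrac12-\nu,\,1+q,\,1-q;\,A+1,\,B+1;\,1\right).\end{aligned}\tag{29}$$

The series converge absolutely for $\operatorname{Re}\nu>-\alpha-1$ and $\operatorname{Re}\nu>-\alpha-\frac12$, respectively. A tilde will denote the exchange $\alpha\leftrightarrow\beta$. Two solutions of (28) are

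$$(\mathsf f_1,\mathsf g_1)=(U,-qV),\qquad(\mathsf f_2,\mathsf g_2)=(q\tilde V,\tilde U).\tag{30}$$

To verify this, put $\varepsilon_k(\nu)=\Gamma(\alpha-\nu+k)/\Gamma(\alpha+1+\nu)$ and $\delta_k(\nu)=\varepsilon_k(\nu-\frac12)$. Then

$$L_\alpha\varepsilon_k(\nu)=k\,\delta_{k-1}(\nu-\tfrac12),\qquad L_\beta\delta_k=(A+k)(B+k)\delta_k-(k+1)\delta_{k+1}.\tag{31}$$

We have $U=\sum_k a_k\varepsilon_k$ and $V=\sum_k c_k\delta_k$, where

$$a_k=\frac{(q)_k(-q)_k}{k!\,(A)_k(B)_k},\qquad c_k=\frac{(1+q)_k(1-q)_k}{k!\,(A)_{k+1}(B)_{k+1}} .$$

These coefficients satisfy $(k+1)a_{k+1}=-q^2c_k$ and $(A+k)(B+k)c_k-kc_{k-1}=a_k$. Hence $L_\alpha U(\nu)=-q^2V(\nu-\frac12)$ and $L_\beta V(\nu)=U(\nu-\frac12)$, first for large $\operatorname{Re}\nu$ and then by continuation. Together with their images under $\alpha\leftrightarrow\beta$, these identities prove (30).

We next justify (27). The inequality $|\Gamma(\xi)|\le\Gamma(\operatorname{Re}\xi)$ for $\operatorname{Re}\xi>0$ and Stirling's formula show that, in vertical strips, $U$ and $V$ grow at most as $e^{\pi|\operatorname{Im}\nu|/2}$ times a power. The integrand of (27) therefore decays exponentially.

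Passing from (28) to (24) requires two unit shifts of the contour. The term $z^{-1}(\theta^2-s^2)Q$ is shifted to the left, and its factor $\nu^2-s^2$ cancels the poles at $\nu=\pm s$. The term $z[(\theta+\frac12)^2-\beta^2]W$ is shifted to the right, and its factor $(\nu-\frac12)^2-\beta^2$ cancels the pole at $\nu=\beta+\frac12$. No other pole is met, so both integrals solve (24).

Moving the contour to the right gives the expansions at large $z$. The first integrand has poles at $\nu=\alpha+k$ and the second at $\nu=\beta+\frac12+k$, with $k\ge0$. The two integrals are therefore

$$\frac{\Gamma(\alpha+s)\Gamma(\alpha-s)}{\Gamma(1+2\alpha)}\,\Psi_1,\qquad\frac{\Gamma(\beta+\frac12+s)\Gamma(\beta+\frac12-s)}{\Gamma(1+2\beta)}\,\Psi_2 .\tag{32}$$

Moving the contour to the left, their coefficients of $z^{-s}$ are $\Gamma(2s)\left(\mathsf f(s),\mathsf g(s-\frac12)\right)$. We thus need the value at $\nu=s$ of

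$$\Delta(\nu)=\mathsf f_1(\nu)\mathsf g_2(\nu-\tfrac12)-\mathsf f_2(\nu)\mathsf g_1(\nu-\tfrac12).$$

Equations (28) give $\Delta(\nu)=[(\nu+1)^2-\alpha^2][(\nu+\frac12)^2-\beta^2]\,\Delta(\nu+1)$, a relation that does not contain $q$. It is also satisfied by the value of $\Delta$ at $q=0$,

$$\Delta_0(\nu)=\frac{\Gamma(\alpha-\nu)\Gamma(\beta+\frac12-\nu)}{\Gamma(\alpha+1+\nu)\Gamma(\beta+\frac12+\nu)} .$$

The ratio $\Delta/\Delta_0$ therefore has period one. By (29), it is the product of the series in $U(\nu)$ and $\tilde U(\nu-\frac12)$, plus a constant times $\alpha^2-\nu^2$ times the product of the other two series. It is thus holomorphic for $\operatorname{Re}\nu>0$, and hence entire. It grows at most as $e^{\pi|\operatorname{Im}\nu|}$ times a power, so its Fourier series reduces to a constant.

We evaluate this constant at $\nu=\alpha$. The second product drops out and the series in $U$ equals one. In $\tilde U$ the first upper parameter becomes $\beta-\alpha+\frac12$ and cancels a lower one. Gauss's theorem gives

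$$\frac\Delta{\Delta_0}={}_2F_1(q,-q;A;1)=\frac{\Gamma(A)^2}{\Gamma(A+q)\Gamma(A-q)} .\tag{33}$$

Dividing $\Gamma(2s)^2\Delta(s)$ by the two prefactors in (32), we obtain

$$\boxed{\;D=\frac{\Gamma(2s)^2\,\Gamma(1+2\alpha)\,\Gamma(1+2\beta)\,\Gamma(A)^2}{\Gamma(s+\alpha)\,\Gamma(s+\alpha+1)\,\Gamma(s+\beta+\frac12)^2\,\Gamma(A+q)\,\Gamma(A-q)} .\;}\tag{34}$$

By analytic continuation this holds at every non-exceptional frequency, for either choice of branches. The numerator is then finite and non-zero, so the spectrum is given by the poles of the denominator.

### C. The three towers

For $\operatorname{Re}s\ne0$ and $\gamma>0$, the principal root satisfies $\operatorname{Re}\sqrt{s^2+\gamma}>|\operatorname{Re}s|$, because $2(\operatorname{Re}\sqrt\xi)^2=|\xi|+\operatorname{Re}\xi$ increases with $\operatorname{Re}\xi$. On the decaying branch, $s+\alpha$ and $s+\beta$ therefore have positive real parts, and

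$$\operatorname{Re}(A\pm q)>\tfrac12+(2-|\lambda|)\,|\operatorname{Re}s| .\tag{35}$$

For $|\lambda|\le2$, this shows that $D$ has no zeros with $\operatorname{Im}\omega>0$. It also shows that the decay condition of [7] gives no zeros with $\operatorname{Im}\omega<0$, in contrast with the scalar on the rotating background. The gravitational ringing is carried by outgoing waves, to which we now turn.

The first two factors in the denominator of (34) have poles when $s+\alpha=-j$, and then $\alpha-s=-1/j$. The third has poles when $s+\beta=-j$ with $j$ a half-odd integer, and then $\beta-s=-3/(4j)$. This gives two purely damped towers of double zeros:

$$\begin{aligned}\omega&=-2\pi iT\left(j-\frac1j\right),&j&=2,3,4,\dots,\\ \omega&=-2\pi iT\left(j-\frac3{4j}\right),&j&=\tfrac52,\tfrac72,\tfrac92,\dots\end{aligned}\tag{36}$$

They do not depend on $n$, on the rotation or on the hair. None of them is exceptional. Indeed, at an exceptional point either $4s^2$ is an integer, or $16s^2=m^2-14+m^{-2}$ with $m\ge3$ odd, and a comparison of integer and fractional parts excludes both. The omitted values $j=\frac12,1,\frac32$ reproduce the frequencies $2\pi iT$, $0$ and $-2\pi iT$ of the conformally flat perturbations (20).

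The last two factors have poles when

$$\alpha+\beta=-\zeta,\qquad\zeta:=p+\frac12\pm\frac{i(2n+a\omega)}{2\sqrt{\bar\mu}},\qquad p=0,1,2,\dots$$

Since $\alpha^2-\beta^2=\frac14$, this is equivalent to $-2\alpha=\zeta+\frac1{4\zeta}$ and $-2\beta=\zeta-\frac1{4\zeta}$. Substituting in $\alpha^2=s^2+1$ gives

$$\boxed{\;\omega^2=-4\pi^2T^2\left(\zeta^2-\frac72+\frac1{16\zeta^2}\right).\;}\tag{37}$$

As $\zeta$ is linear in $\omega$, this equation has degree at most four and is solvable by radicals. The third tower consists of its non-exceptional roots with $\operatorname{Im}\omega<0$, $\operatorname{Re}\zeta>0$ and $|\zeta|>\frac12$. The last two inequalities are the outgoing conditions $\operatorname{Re}\alpha,\operatorname{Re}\beta<0$. For $n\ne0$ no such root is exceptional, since $s$ and $\zeta$ cannot both be real. The three towers exhaust the non-exceptional spectrum in the lower half plane.

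The case $p=0$ can be checked without (34). For $q=\mp A$ the matrix

$$\mathbb M=\begin{pmatrix}-\alpha&\pm\sqrt{1-x}\\\mp\sqrt{1-x}&\;\alpha-(\alpha+\beta)x\end{pmatrix}$$

satisfies $\partial_y\mathbb M+\mathbb M^2=s^2+\mathbb V$, so the solutions of $\partial_y\psi=\mathbb M\psi$ solve (25). The eigenvalues of $\mathbb M$ are $-\alpha,-\beta$ at infinity and $\pm s$ at the horizon. Both solutions of this first order system are thus outgoing, and one combination is also ingoing.

### D. Static limit and large frequencies

For $a=0$, $\zeta$ does not depend on $\omega$ and the third tower is

$$\omega=-2\pi iT\sqrt{\zeta^2-\frac72+\frac1{16\zeta^2}},\qquad\zeta=p+\frac12\pm\frac{in}{\sqrt\mu},\qquad n\ne0,\tag{38}$$

with the principal square root. For $a=n=0$ the ratio (33) equals one and this tower is absent. Unlike the scalar frequencies of [7], the outgoing gravitational frequencies stay finite as $J\to0$.

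For $|\lambda|<2$, let $\zeta_0=p+\frac12\pm in/\sqrt{\bar\mu}$. Inverting the convergent expansion $\alpha+\beta=2s+\frac7{8s}+O(s^{-3})$ gives, for large $p$ or $|n|$,

$$\omega=-4\pi iT\left[\frac{\zeta_0}{2\mp\lambda}-\frac7{8\zeta_0}+O\left(\zeta_0^{-3}\right)\right].\tag{39}$$

Rotation splits the damping of the two branches. The spacing of one of them diverges as $|\lambda|\to2$, where causality is lost.

## V. Instability

### A. The growing modes

We call a perturbation $h\propto e^{-i\omega t+in\phi}$ with $\operatorname{Im}\omega>0$ a *growing mode* if it is smooth up to the future horizon and bounded at infinity. The latter means that its components in the frame (6), and their first three derivatives with respect to $\ln\rho$, are bounded as $\rho\to\infty$ at fixed $t,\phi$.

The perturbation (22) is a growing mode for every black hole in the family. It is manifestly smooth at $u=0$, and its only frame component, $h_{v3}$, decays as $1/\rho$. It is not pure gauge, since $\mathcal I\ne0$. For $a=0$ it also fits the fall-off at future null infinity proposed in [5]: the gauge vector $e^{in\phi}(u\rho)^{-1}\partial_\phi$ removes $h_{v\phi}$ there and leaves $h_{u\phi},h_{\phi\phi}=O(r)$ at fixed $u$.

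Now let $h$ be any growing mode. At large $\rho$ each frame derivative gains a factor $\rho^{-1/2}$, so $C_{\mu\nu}=O(\rho^{-3/2})$. Equation (19) gives potentials that are smooth at the horizon, with $\chi,W_i=O(\rho^{-1})$, $W=O(\rho^{-1/2})$ and $P=O(1)$.

This also holds at $s=\frac12$, where $W_v$ has weight zero. In that case (19) says that $vC_{vv}-uC_{uv}$ is constant on each plane, and the constant vanishes by the decay of $C_{\mu\nu}$. Then $W_v$ depends only on $\rho$ and $\phi$, and we normalize it to vanish at infinity.

The vector $\psi$ is therefore ingoing and bounded, so $(Q,W)$ is a combination of $\Psi_1$ and $\Psi_2$. Either $D=0$, or $C_{\mu\nu}=0$ and Section III C applies. With (35) we conclude:

*For $|\lambda|\le2$ and each integer $n$, the only growing mode, up to gauge and normalization, is $h^{(n)}$, with $\omega=2\pi iT$.*

For $|\lambda|>2$, the zeros of $D$ with $\operatorname{Re}s>0$ are the solutions of

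$$s=\frac1{|\lambda|}\left(\alpha+\beta+p+\frac12+\frac{in\operatorname{sgn}\lambda}{\sqrt{\bar\mu}}\right).\tag{40}$$

The right-hand side is a holomorphic map of the right half plane into itself. Since $|\alpha|,|\beta|\le|s|+1$, it preserves the compact convex set $\operatorname{Re}s\ge1/(2|\lambda|)$, $|s|\le s_0$ for large $s_0$. It has a fixed point by Brouwer's theorem, and only one by the Schwarz lemma.

Equations (16), (17) and (19) turn the corresponding solution of (24) into a growing mode with $C_{\mu\nu}\neq0$. If $s=\frac12$, we normalize $F_+$ to vanish on the horizon; it then has weight zero and is $O(\ln\rho)$, so $h$ is still bounded. Hence:

*For $|\lambda|>2$ there is, in addition, exactly one growing solution of (40) for each $n$ and $p$. Its growth rate satisfies $\operatorname{Im}\omega>4\pi T(p+\frac12)/(|\lambda|-2)$.*

### B. Excitation by localized data

One might suspect that $h^{(n)}$ has to be fed from infinity. We now show, for $|\lambda|<2$, that it arises from data that vanish at large $r$.

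Fix $n$ and use the coordinates $(t,y,\phi)$, in which the prime is $\partial_\phi-\frac a2\partial_t$. Equations (12) follow from the Lagrangian density

$$\tfrac14\dot P^2-(\partial_yP)^2+\tfrac12\rho\dot W^2-2\rho(\partial_yW)^2-uvW^2-\frac{uv}\rho(P+W')^2 .$$

For angular dependence $e^{in\phi}$ they form a hyperbolic system in $(t,y)$ with bounded propagation speeds. Its coefficients are smooth at the horizon in the coordinates $ue^{a\phi/2}$, $ve^{-a\phi/2}$. Smooth data of compact support in $y$ thus give a solution that is smooth up to the future horizon and vanishes for $|y|>y_0+\kappa|t|$, for some constants $y_0$ and $\kappa$. The conserved energy is

$$\mathcal E=\int dy\left[\tfrac14|\dot P|^2+|\partial_yP|^2+\frac{r^2+r_0^2}{2\rho}|\dot W|^2+2\rho|\partial_yW|^2+uv|W|^2+\frac{uv}\rho|P+inW|^2\right].\tag{41}$$

Every term is non-negative, and the energies of all time derivatives are conserved as well. By the field equations and the Sobolev inequality, $P$, $W$ and all their $(t,y)$ derivatives are bounded uniformly in time on compact intervals of $y$.

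On each plane there is an outer and an inner region where $P=W=0$. We normalize the potentials (16) to vanish in the outer one. The resulting $h$ is single valued, because this normalization respects the identification, and it vanishes for $y>y_0+\kappa|t|$. In the inner region the potentials depend only on $\phi$. There $h$ has the form (20), with $F=F_+$, and it is smooth at the bifurcation circle.

By (16), $\partial_yF_+=u\,(uZ_u+2uvW)$. Choose at $t=0$ the data $P=\dot P=W=0$ and $\dot W=f(y)e^{in\phi}$, with $f\ge0$ a non-zero bump function. The first of (12) gives $\ddot P=2a\,uv\dot W/\rho$ on this slice, so that $uZ_u=-(r^2+r_0^2)\dot W/\rho$. Therefore

$$F(\phi)=\sqrt{\rho_h}\;e^{(in-a/2)\phi}\int dy\;e^{y/2}\,\frac{r^2+r_0^2}\rho\,f(y)\ne0 .\tag{42}$$

At later times we integrate from the inner region:

$$vF_+=vF(\phi)+\rho_h\int_{-\infty}^yd\bar y\;e^{(y+\bar y)/2}\left(uZ_u+2uvW\right)(t,\bar y,\phi).$$

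The bracket is bounded in $L^2(-\infty,y)$ by the energies of $(P,W)$ and $(\dot P,\dot W)$. By the Cauchy–Schwarz inequality the integral is bounded uniformly in time. In the same way $uF_-$ is bounded for $t\ge0$.

The energies also bound $2\partial_y\ell=\partial_t(2\rho W'+P''-\rho P)$ and its time derivative in $L^2(-\infty,y)$. Their supports have length $O(t)$, so $\ell$ and $\ell'$ are $O(\sqrt t)$. All the other terms in (21) are local in $P$ and $W$, and are bounded. Hence, on compact intervals of $y$,

$$\boxed{\;\mathcal I=vF(\phi)+O(\sqrt t)=\mathcal C\,\sqrt{br-\mu}\;e^{2\pi Tt+in\phi}+O(\sqrt t),\qquad\mathcal C\ne0 .\;}\tag{43}$$

A gauge invariant curvature perturbation thus grows exponentially, although the Cotton tensor stays bounded. The amplitude of the growth is fixed by the initial metric near the horizon, and a shell of gravitons joins that region to an unperturbed exterior.

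### C. The exact solution

The growing mode solves the full equations (2). Consider

$$ds^2=2\left(du+F(\phi)\,d\phi\right)dv+\rho^2d\phi^2,\qquad\rho=\rho_h+uv .\tag{44}$$

With the local coordinate $\hat u=u+\int F\,d\phi$, this is $2\,d\hat u\,dv+\rho^2d\phi^2$, and the Hessian of $\rho$ on the planes is still $\eta_{ij}$. The planes are totally geodesic, the only component of the Schouten tensor is $S_{33}=-1/\rho$, and the Cotton tensor vanishes. Both sides of (2) are then zero. In these local coordinates (44) is the time reverse of a radiating flower of [5].

Take the axisymmetric member $F=F_0e^{-a\phi/2}$, with $F_0\ne0$ and $aF_0\ge0$. On the exterior slice $t=0$ it differs from the black hole by $O(F_0/\rho)$. The vector

$$k=\partial_v+\frac{F^2}{2\rho^2}\,\partial_u-\frac F{\rho^2}\,\partial_\phi$$

is null and future directed. In terms of the single-valued function $H=vF$,

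$$v\,k(\rho)=\rho-\rho_h+\frac{H^2}{2\rho^2},\qquad v\,k(H)=H\left(1+\frac{aH}{2\rho^2}\right).\tag{45}$$

Thus $|H|$ increases along $k$. Once $H^2>8\rho_h^3/27$, the first expression has a positive lower bound on $\rho>0$. Moreover $d\ln|H|/d\rho$ is bounded on compact intervals of $\rho$, so the integral curves of $k$ continue to arbitrarily large $\rho$.

Since $R=-4/\rho$, points of arbitrarily large curvature can send signals to the asymptotic region. However small $F_0$ is, the future singularity becomes naked, at the latest after an advanced time of order $(2\pi T)^{-1}\ln(1/|F_0|)$.

## VI. Conclusions

The solvability found in [7] for a scalar probe extends to the gravitational field. The linearized fourth order equations are equivalent to the two wave equations (12), together with the conformally flat family (20). The black hole therefore supports two local degrees of freedom, whereas flat space supports one [3]. The determinant (34) gives the quasinormal frequencies (36) and (37) for arbitrary mass, angular momentum and hair, apart from the discrete set of purely damped exceptional frequencies, which we have not classified.

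The modes that carry Cotton curvature grow only when there are closed timelike curves outside the horizon. The conformally flat mode (22), which a probe cannot detect, makes every black hole in the family linearly unstable, including the static one.

Our result on localized data is linear, and the exact solution (44) is not localized. Whether localized data also produce a naked singularity in the nonlinear theory remains open. It would also be interesting to study the AdS hairy black holes of [4], whose surfaces of constant $\phi$ have constant curvature, so that potentials analogous to (9) are available.
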